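\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\epi}{\mathrm{epi}(\bm y)}
\newcommand{\tasep}{\mathsf{TASEP}}
\newcommand{\dtasep}{\mathsf{dTASEP}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[TASEP with arbitrary inhomogeneous rates]{Fredholm determinants for TASEP\\ with arbitrary inhomogeneous rates}
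\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete-time TASEP in which the probability of a jump is an arbitrary function of the time, the particle and the site. For jump odds of the product form $p_tq_k<1$, Bisi, Liao, Saenz and Zygouras wrote the joint law of the particle positions as a Fredholm determinant with a random walk hitting kernel. We remove their assumptions on the rates. For any initial configuration, the law is a $d$-fold sum and a $d$-fold contour integral of a determinant with a hitting kernel, where $d$ is the number of defects of the rates. For site-independent rates, the defects are the nonzero adjacent $2\times2$ minors of the matrix of odds. Thus $d=0$ in the product case, and $d$ does not grow with the size of the system when the odds are constant on a fixed number of rectangles. Under the Exponential Time Hypothesis, the number of auxiliary variables is optimal up to a logarithmic factor. We also show that computing the law is \#P-hard already for odds of rank two.
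\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and literature}

The totally asymmetric simple exclusion process ($\tasep$) is one of the few models in the Kardar--Parisi--Zhang (KPZ) class whose law is known exactly for every initial configuration. Starting from the determinantal transition probabilities of~\cite{Sch97}, the joint distribution of the particles was written as a Fredholm determinant in~\cite{Sas05,BFPS07}. Matetski, Quastel and Remenik~\cite{MQR21} computed its kernel in terms of a random walk stopped when it crosses the initial profile, and obtained the KPZ fixed point as the scaling limit.

Much of this theory extends to certain inhomogeneous rates. Transition kernels with particle-dependent rates are given in~\cite{DW08}. Bisi, Liao, Saenz and Zygouras~\cite[Theorem~1.1]{BLSZ23} proved a hitting formula for the discrete-time model in which particle $k$ attempts a jump at time $r$ with odds $p_rq_k<1$. Matetski and Remenik~\cite{MR25} treated particle-dependent speeds for a larger class of update rules. Determinantal structures with site-dependent parameters appear in~\cite{KPS19,Ass23,IMS23}. Joint laws at several times, which are contour integrals of Fredholm determinants, were found in~\cite{Joh19,JR21,Liu22}; see~\cite{JR22} for product-form parameters and~\cite{LL25} for a hitting representation of general initial data.

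In these formulas the rates are assembled from a few sequences of parameters, as the Robinson--Schensted--Knuth correspondence and the Bethe ansatz require. This structure is fragile. It is lost if one particle changes its speed once, or if the odds are multiplied by a constant on a quadrant of the $(r,k)$ plane. Laws of large numbers are available for related models with piecewise continuous rates~\cite{Cal15,CG18,BGS26}, but we know of no exact distribution formula in such a setting.

In this article we give a hitting formula for arbitrary rates, and show that its complexity is close to the best possible.

\subsection{Our result and approach}\label{subsec:result}

Fix $N\geq2$, a final time $t\geq 1$, and arbitrary numbers $\pi_{r,k}(x)\in(0,1)$ for $1\le r\le t$, $1\le k\le N$ and $x\in\Z$. Let $W_{r,k}(x)$ be independent Bernoulli variables with these means. The particles start from $Y(0)=\bm y=(y_1>\dots>y_N)$ and evolve by
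\begin{equation}\label{eq:dyn}
Y_k(r)=\min\big\{Y_{k-1}(r)-1,\;Y_k(r-1)+W_{r,k}(Y_k(r-1))\big\},\qquad Y_0\equiv\infty .
\end{equation}
As in~\cite{BLSZ23}, we call this process $\dtasep$. When the rates do not depend on $x$, we call them \emph{site-independent} and write $\omega_{r,k}:=\pi_{r,k}/(1-\pi_{r,k})$ for the \emph{odds}.

\smallskip
\emph{Defects.} For $k\geq2$, let $\mu_k^{r,-}$ and $\mu_k^{r,+}$ be positive functions on $\Z$ such that
\begin{equation}\label{eq:weights}
\begin{aligned}
(1-\pi_{r,k-1}(x))\,\mu_k^{r,-}(x)&=(1-\pi_{r,k}(x-1))\,\mu_k^{r,+}(x),\\
\pi_{r,k-1}(x)\,\mu_k^{r,-}(x)&=\pi_{r,k}(x)\,\mu_k^{r,+}(x+1).
\end{aligned}
\end{equation}
This recursion in $x$ determines the pair up to a common constant. Set $\mu_1^{r,\pm}\equiv1$. We call $(r,k)$, with $1\le r<t$, a \emph{defect} if $\mu_k^{r,+}$ is not proportional to $\mu_k^{r+1,-}$. We choose the constants, successively in $r$, so that $\mu_k^{r,+}=\mu_k^{r+1,-}$ whenever $(r,k)$ is not a defect.

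For site-independent rates, $\mu_k^{r,\pm}(x)$ is proportional to $(\omega_{r,k-1}/\omega_{r,k})^x$. Hence
\[
(r,k)\text{ is a defect}\quad\Longleftrightarrow\quad
\omega_{r,k-1}\,\omega_{r+1,k}\neq\omega_{r,k}\,\omega_{r+1,k-1}.
\]
Product odds have no defects. Multiplying them by a constant on a quadrant creates at most one defect, and doing so on a rectangle creates at most four, whatever the size of the region.

\smallskip
\emph{Arrays.} Fix any integer $b\le y_N+N$ and let $\Lambda:=\{(k,x)\in\Z^2\colon 1\le k\le N,\ x+k\geq b\}$. For $f\colon\Lambda\to\C$, we call $f_k:=f(k,\cdot)$ the $k$-th \emph{level} of $f$. Given positive weights $\mu=(\mu_1,\dots,\mu_N)$ with $\mu_1\equiv1$, we say that $f$ is a \emph{$\mu$-array} if
\begin{equation}\label{eq:array}
f_k(x-1)-f_k(x)=\mu_k(x)f_{k-1}(x),\qquad 1\le k\le N,\quad x+k>b.
\end{equation}
For $k=1$, this is the definition of an extra level $f_0$. An array is determined by one level and by one value on each higher level. It is \emph{harmonic} if $f_0=0$.

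\smallskip
\emph{The hitting operator.} Let $Q_k(x,x'):=\mu_k(x)\1_{x'<x}$ and $Q^\dagger_k(x,x'):=\mu_k(x)\1_{x'\geq x}$. Write $Q_{(k,n]}:=Q_{k+1}\circ\dots\circ Q_n$, and similarly for $Q^\dagger$. Put
\[
\bar Q_{(k,n]}:=Q_{(k,n]}-(-1)^{n-k}Q^\dagger_{(k,n]}\quad\text{for }k<n,
\qquad \bar Q_{(k,n]}:=0\quad\text{for }k\geq n.
\]
Let $S$ be the random walk with $\P(S_i=x'\mid S_{i-1}=x)=2^{x'-x}\1_{x'<x}$, and let $\tau:=\inf\{0\le i<N\colon S_i>y_{i+1}\}$. With the initial weights $\mu=\mu^{1,-}$, define
\begin{equation}\label{eq:epi}
\bar Q^{\epi}_n(x,x'):=\E_{S_0=x}\Big[\1_{\tau<n}\,2^{S_0-S_\tau}\prod_{i=1}^{\tau}\mu_i(S_{i-1})\cdot\bar Q_{(\tau,n]}(S_\tau,x')\Big]
\end{equation}
and, for a $\mu$-array $f$,
\begin{equation}\label{eq:Pi}
(\Pi f)_n(x'):=f_n(x')-\sum_{x\geq b}f_0(x)\,\big(Q_{(0,n]}-\bar Q_n^{\epi}\big)(x,x').
\end{equation}
The initial configuration will enter the kernel only through $\Pi$.

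\smallskip
\emph{Moves.} Choose distinct \emph{marks} $(r_1,n_1),\dots,(r_d,n_d)$ in $\{1,\dots,t-1\}\times\{1,\dots,N\}$ so that every defect is marked. Attach to the $\ell$-th mark an integer $a_\ell\geq y_{n_\ell}$ and a variable $\zeta_\ell$. Choose also \emph{observations} $(k_i,s_i)$, $1\le i\le m$, with $1\le k_1<\dots<k_m\le N$ and $s_i\in\Z$.

We cut the evolution into $L=t+d+m$ \emph{moves}. For $r=1,\dots,t$, we list the time step $r$ and then the marks with $r_\ell=r$, in any order. The list ends with $(k_m,s_m),\dots,(k_1,s_1)$, in this order. Move $j$ changes weights $\mu^{(j-1)}$ into weights $\mu^{(j)}$, starting from $\mu^{(0)}:=\mu^{1,-}$. Let $\cF^{(j)}$ be the space of $\mu^{(j)}$-arrays and $\cV^{(j)}$ the subspace of harmonic ones. Each move carries a linear map $U_j\colon\cF^{(j)}\to\cF^{(j-1)}$, a finite set $H_j\subset\Lambda$, a function $\theta_j$ on $H_j$, and arrays $e_{j,u}\in\cF^{(j-1)}$ for $u\in H_j$.
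\begin{itemize}
\item \emph{Time step $r$.} The weights change from $\mu^{r,-}$ to $\mu^{r,+}$, the set $H_j$ is empty, and
\[
(U_jf)_k(x):=(1-\pi_{r,k}(x))f_k(x)+\pi_{r,k}(x)f_k(x+1).
\]
\item \emph{Mark $(r,n)$ with data $a,\zeta$.} The $n$-th weight is replaced by $\mu_n^{r+1,-}$. Put $\hat a_k:=a+n-k$. Then $U_jf$ is the $\mu^{(j-1)}$-array that agrees with $f$ on level $0$ and at the sites $(k,\hat a_k)$, $1\le k\le N$. The set $H_j$ is the hook
\[
H_j:=\{(n,x)\in\Lambda\colon x\le a\}\cup\{(k,\hat a_k)\colon n<k\le N\}.
\]
The function $\theta_j$ equals $\zeta$ at the corner $(n,a)$ and $\zeta^2$ elsewhere. The array $e_{j,u}$ equals $1$ at $u$ and $0$ at all other sites of $H_j$ and of level $n$.
\item \emph{Observation $(k,s)$.} The weights do not change, $U_j:=I$, $H_j:=\{(k,x)\in\Lambda\colon x<s\}$ and $\theta_j:=0$. The array $e_{j,u}$ equals $1$ at $u$, equals $0$ on the rest of level $k$, and vanishes far to the right on all levels.
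\end{itemize}
Since all defects are marked, the weights reached just before step $r$ are indeed $\mu^{r,-}$.

Write $U_{(i,j]}:=U_{i+1}\cdots U_j$. We will see that $\Pi$ takes values in $\cV^{(0)}$ and that $U_{(0,i]}\colon\cV^{(i)}\to\cV^{(0)}$ is invertible. On $\mathcal H:=\{(j,u)\colon u\in H_j\}$, define the kernel
\begin{equation}\label{eq:K}
K(i,u;j,u'):=\Big[\big(U_i-\theta_i(u)\big)\Big(-\1_{i<j}\,U_{(i,j-1]}+U_{(0,i]}^{-1}\,\Pi\,U_{(0,j-1]}\Big)e_{j,u'}\Big](u).
\end{equation}
Closed forms for its ingredients, including contour integrals in the site-independent case, are given in~\S\ref{subsec:explicit}.

\begin{theorem}[Multipoint distributions of $\dtasep$ with arbitrary rates]\label{thm:main}
For all rates $\pi_{r,k}(x)\in(0,1)$ and every initial configuration $\bm y$,
\begin{equation}\label{eq:main}
\begin{split}
&\P\bigg(\bigcap_{\ell=1}^d\{Y_{n_\ell}(r_\ell)=a_\ell\}\cap\bigcap_{i=1}^m\{Y_{k_i}(t)\geq s_i\}\bigg)\\
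&\qquad=\oint\!\cdots\!\oint\det(I-K)_{\ell^2(\mathcal H)}\prod_{\ell=1}^d\frac{\dd\zeta_\ell}{2\pi\ii\,\zeta_\ell^{2(N-n_\ell)+2}},
\end{split}
\end{equation}
where the contours are counterclockwise circles around $0$. In particular, $\P\big(\bigcap_i\{Y_{k_i}(t)\geq s_i\}\big)$ is obtained by taking the marks to be the defects and summing~\eqref{eq:main} over $y_{n_\ell}\le a_\ell\le y_{n_\ell}+r_\ell$.
\end{theorem}

Since marks need not be defects, the theorem also gives the joint law at arbitrary space-time points. With no marks, there are no sums or integrals. For product odds we then obtain the following statement. Put $R(z):=\prod_{r=1}^t(1+p_rz)$, $\mathcal Q_k(x,x'):=q_k^{x'-x}\1_{x'<x}$ and
\begin{align*}
\cS_k(x,x')&:=\oint_{\Gamma_0}\frac{\dd z}{2\pi\ii z}\,z^{x'-x-k}R(z)\prod_{i=1}^k(q_i-z),\\
\bar\cS_{(k,n]}(x,x')&:=-\oint_{\Gamma_{\bm q}}\frac{\dd z}{2\pi\ii z}\,\frac{z^{x'-x+n-k}}{R(z)\prod_{i=k+1}^n(q_i-z)},\\
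\bar\cS_n^{\epi}(x,x')&:=\E_{S_0=x}\Big[\1_{\tau<n}\prod_{i=1}^\tau(q_i/2)^{S_i-S_{i-1}}\cdot\bar\cS_{(\tau,n]}(S_\tau,x')\Big].
\end{align*}
Here $\Gamma_0$ is a small circle around $0$, and $\Gamma_{\bm q}$ surrounds the $q_i$ within the right half-plane.

\begin{corollary}\label{cor:product}
Let $\omega_{r,k}=p_rq_k$ with arbitrary $p_r,q_k>0$, and let $\chi_s(k_i,x):=\1_{x<s_i}$. Then
\[
\P\bigg(\bigcap_{i=1}^m\{Y_{k_i}(t)\geq s_i\}\bigg)=\det(I-\chi_s\mathcal K\chi_s)_{\ell^2(\{k_1,\dots,k_m\}\times\Z)},
\]
where $\mathcal K(k,x;n,x'):=-\1_{k<n}\mathcal Q_{(k,n]}(x,x')+\cS_k\circ\bar\cS_n^{\epi}(x,x')$. The determinant is the common value of its finite sections $\{x+k\geq b\}$, $b\le y_N+N$.
\end{corollary}

If $q_k>1$ for all $k$, the product in $\bar\cS_n^{\epi}$ turns $S$, up to normalization, into the walk with transitions $(q_i-1)\mathcal Q_i$. Corollary~\ref{cor:product} is thus~\cite[Theorem~1.1]{BLSZ23} without the hypothesis $p_rq_k<1$.

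One would like a single determinant for all rates, or at least far fewer than $2d$ auxiliary variables. Our second result shows that, under standard hypotheses of complexity theory, this is impossible for any formula that can be evaluated efficiently. Consider the problem of computing $\P\big(\bigcap_i\{Y_{k_i}(t)\geq s_i\}\big)$ exactly. The input consists of positive rational site-independent odds, written in binary, and of $\bm y$ and the observations, written in unary. Let $\mathcal N$ be its length. The Exponential Time Hypothesis (ETH) states that, for some $c>0$, 3-SAT with $n$ variables cannot be decided in time $O(2^{cn})$.

\begin{theorem}[Optimality]\label{thm:opt}\leavevmode
\begin{enumerate}
\item On inputs with at most $d$ defects, formula~\eqref{eq:main} solves the problem in time $\mathcal N^{O(d+1)}$.
\item Under ETH, no algorithm solves it on such inputs in time $F(d)\,\mathcal N^{o(d/\log d)}$, for any computable function $F$.
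\item The problem is \#P-hard for matrices $(\omega_{r,k})$ of rank two.
\end{enumerate}
Parts (ii) and (iii) hold already for $\P(Y_N(t)\geq s)$ with $y_k=-k$.
\end{theorem}

Suppose a formula has $v(d)$ auxiliary variables, each removable by polynomially many evaluations, and an integrand computable in time $F(d)\mathcal N^{O(1)}$. Part~(ii) then excludes $v(d)=o(d/\log d)$. We do not know whether the logarithm can be removed; it is inherited from~\cite{Mar10}. We also do not study scaling limits of~\eqref{eq:main} here.

Our approach is to follow functions of the form $\det(f^j_k(x_k))_{k,j}$ backwards in time, where $f^1,\dots,f^N$ are arrays. One time step preserves this form for any rates, provided the weights change according to~\eqref{eq:weights}. This rests on the boundary condition of~\cite{Sch97} and on an intertwining of the kind familiar from push-block dynamics and domino shuffling; see~\cite{DW08,Ass23}. The obstacle is that consecutive steps may need different weights.

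The main new observation is that, once the position of particle $n$ is fixed, the particles ahead of it and those behind it read independent parts of an array. Neither part involves $\mu_n$, so this weight can be replaced at will. To fix the position we extract a coefficient in an auxiliary variable, a device that comes from the two-time formula of~\cite{Joh19}. The hitting representation is the idea of~\cite{MQR21}, developed for inhomogeneous rates in~\cite{BLSZ23,MR25}. We include a short proof for general weights.

\subsection{Outline of the article}
In~\S\ref{sec:dyn} we compute the action of one time step on determinants of arrays. In~\S\ref{sec:defects} we show how to cross a defect and obtain a formula with an $N\times N$ determinant. In~\S\ref{sec:hitting} we turn it into the Fredholm determinant of Theorem~\ref{thm:main} and make the kernel explicit. Theorem~\ref{thm:opt} is proved in~\S\ref{sec:opt}.

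\section{$\tasep$ dynamics and intertwining}\label{sec:dyn}

In~\S\ref{subsec:arrays} we collect the elementary properties of arrays. In~\S\ref{subsec:step} we relate them to the dynamics.

\subsection{Arrays and local operators}\label{subsec:arrays}

Let $\mathsf W$ be the set of integer vectors $\bm x=(x_1>\dots>x_N)$ with $x_N+N\geq b$. The process stays in $\mathsf W$, and $(k,x_k)\in\Lambda$ for all $\bm x\in\mathsf W$. For an $N$-tuple $\bm f=(f^1,\dots,f^N)$ of arrays, define
\[
\Delta[\bm f](\bm x):=\det\big(f^j_k(x_k)\big)_{k,j=1}^N,
\]
with rows indexed by $k$. Operators act on tuples componentwise. We call a tuple $\bm v$ of arrays a \emph{unit basis} if each $v^j$ vanishes on the levels $k<j$ and is identically $1$ on level $j$.

\begin{proposition}\label{prop:arrays}
Fix weights $\mu$ and $0\le n\le N$.
\begin{enumerate}
\item There is exactly one $\mu$-array with a prescribed level $n$ and a prescribed value at one given site of each level $k>n$.
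\item For $k<n$, the value $f_k(x)$ is a linear combination of $f_n(x-n+k),\dots,f_n(x)$, with coefficients that do not depend on $f$.
\item Unit bases exist. Each is a basis of the harmonic arrays and satisfies $\Delta[\bm v]\equiv1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:array} gives $f_{k-1}$ as a weighted difference of $f_k$, and gives $f_k$ from $f_{k-1}$ up to an additive constant. This proves (i) and (ii). By (i), the harmonic arrays form a space of dimension $N$, and there is an array whose level $j$ is $1$; its lower levels vanish. The matrix $(v^j_k(x_k))$ is unitriangular, which gives (iii).
\end{proof}

\begin{proposition}\label{prop:U}
Each $U_j$ maps $\cF^{(j)}$ to $\cF^{(j-1)}$ and unit bases to unit bases. In particular, it restricts to a bijection $\cV^{(j)}\to\cV^{(j-1)}$.
\end{proposition}

\begin{proof}
For the time step $r$, put $g=U_jf$. For $k\geq2$, equations~\eqref{eq:array} and~\eqref{eq:weights} give
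\begin{align*}
g_k(x-1)-g_k(x)&=(1-\pi_{r,k}(x-1))\big(f_k(x-1)-f_k(x)\big)+\pi_{r,k}(x)\big(f_k(x)-f_k(x+1)\big)\\
&=(1-\pi_{r,k}(x-1))\mu_k^{r,+}(x)f_{k-1}(x)+\pi_{r,k}(x)\mu_k^{r,+}(x+1)f_{k-1}(x+1)\\
&=\mu_k^{r,-}(x)\,g_{k-1}(x).
\end{align*}
Moreover, $U_j$ acts on each level separately and preserves constants, so it preserves unit bases.

For a mark, $U_jv^i$ vanishes on level $0$ and at $(k,\hat a_k)$ for $k<i$. By induction on $k$, it vanishes on all levels $k<i$. Its level $i$ is then constant, and equals $1$ at $\hat a_i$. For an observation there is nothing to prove.
\end{proof}

\subsection{Transition probabilities}\label{subsec:step}

\begin{proposition}\label{prop:step}
Let move $j$ be the time step $r$, and let $\bm f$ be a tuple in $\cF^{(j)}$. For $\bm x\in\mathsf W$,
\[
\E\big[\Delta[\bm f](Y(r))\;\big|\;Y(r-1)=\bm x\big]=\Delta[U_j\bm f](\bm x).
\]
\end{proposition}

\begin{proof}
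The attempted positions $X_k:=x_k+W_{r,k}(x_k)$ are independent. By linearity in each row, $\E\,\Delta[\bm f](X)=\Delta[U_j\bm f](\bm x)$. It suffices to show that $\Delta[\bm f](X)=\Delta[\bm f](Y(r))$ for every outcome.

Write $\bm f_k(x)$ for the row vector $(f_k^1(x),\dots,f_k^N(x))$. Suppose that $Y_k(r)\neq X_k$. Since $Y_{k-1}(r)\geq x_{k-1}>x_k$, equation~\eqref{eq:dyn} forces $Y_k(r)=x_k$ and $X_k=Y_{k-1}(r)=x_k+1$. By~\eqref{eq:array},
\[
\bm f_k(X_k)=\bm f_k(Y_k(r))-\mu^{r,+}_k(X_k)\,\bm f_{k-1}(Y_{k-1}(r)).
\]
Hence the two matrices differ by left multiplication by a lower unitriangular matrix.
\end{proof}

\section{Defects and determinantal formulas}\label{sec:defects}

For each move $j$, define $T_j\colon\cF^{(j)}\to\cF^{(j-1)}$ by
\begin{equation}\label{eq:T}
T_jf:=U_jf-\sum_{u\in H_j}\big((U_jf)(u)-\theta_j(u)f(u)\big)\,e_{j,u}.
\end{equation}
For a time step, $T_j=U_j$. We show that for the other moves $T_j$ multiplies $\Delta$ by an indicator function. Marks are treated in~\S\ref{subsec:mark} and observations in~\S\ref{subsec:obs}. We write $[\zeta^h]$ for the coefficient of $\zeta^h$.

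\subsection{Crossing a defect}\label{subsec:mark}

The next proposition is the key step. The two sides of its identity involve arrays for different weights, and no relation between the two $n$-th weights is assumed.

\begin{proposition}\label{prop:mark}
Let move $j$ be a mark $(r,n)$ with data $a,\zeta$. Let $\bm f$ be a tuple in $\cF^{(j)}$ that does not depend on $\zeta$. For $\bm x\in\mathsf W$,
\[
[\zeta^{2(N-n)+1}]\,\Delta[T_j\bm f](\bm x)=\1_{x_n=a}\,\Delta[\bm f](\bm x).
\]
\end{proposition}

\begin{proof}
Let $f$ be a component of $\bm f$ and put $g:=T_jf$. All values of $g$ are polynomials in $\zeta$ of degree at most two. By~\eqref{eq:T}, we have $g=\theta_jf$ on the hook, and $g_n(x)=(U_jf)_n(x)$ for $x>a$. We first establish two further identities.

The first is
\begin{equation}\label{eq:behind}
g_k(x)=\zeta^2f_k(x)\qquad\text{for }k\geq n,\ x<a.
\end{equation}
For $k=n$ these sites lie on the hook. Let $k>n$ and assume~\eqref{eq:behind} for $k-1$. The $k$-th weight is the same before and after the move. Hence $g_k-\zeta^2f_k$ is constant on $\{x<a\}$, by~\eqref{eq:array}. It vanishes at $\hat a_k<a$, which proves~\eqref{eq:behind}.

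The second is
\begin{equation}\label{eq:ahead}
g_k(x)=f_k(x)+\1_{x=\hat a_k}\,c_k\,(\zeta-1)f_n(a)\qquad\text{for }k<n,\ x\geq\hat a_k,
\end{equation}
with constants $c_k$ that do not depend on $f$. Indeed, the weights with index less than $n$ are unchanged, so $(U_jf)_k=f_k$ for $k<n$ by induction on $k$. Level $n$ of the array $g-U_jf$ equals $(\zeta-1)f_n(a)$ at $a$ and vanishes to the right of $a$. Proposition~\ref{prop:arrays}(ii) now gives~\eqref{eq:ahead}.

We distinguish three cases.

\smallskip\noindent
\textbf{Case 1}: $x_n<a$. By~\eqref{eq:behind}, the rows $n,\dots,N$ are divisible by $\zeta^2$. The determinant is divisible by $\zeta^{2(N-n)+2}$, so the coefficient vanishes.

\smallskip\noindent
\textbf{Case 2}: $x_n>a$. Row $n$ does not depend on $\zeta$. For $k<n$ we have $x_k\geq x_n+n-k>\hat a_k$, so by~\eqref{eq:ahead} neither does row $k$. The determinant has degree at most $2(N-n)$, and the coefficient vanishes.

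\smallskip\noindent
\textbf{Case 3}: $x_n=a$. Row $n$ is $\zeta\bm f_n(a)$, and row $k>n$ is $\zeta^2\bm f_k(x_k)$ by~\eqref{eq:behind}. By~\eqref{eq:ahead}, row $k<n$ is $\bm f_k(x_k)$ plus a multiple of $\bm f_n(a)$. Therefore $\Delta[T_j\bm f](\bm x)=\zeta^{2(N-n)+1}\Delta[\bm f](\bm x)$.
\end{proof}

\subsection{A determinant of size $N$}\label{subsec:obs}

\begin{proposition}\label{prop:obs}
Let move $j$ be an observation $(k,s)$. Let $\bm f$ be a tuple in $\cF^{(j)}$ such that $f^{k+1},\dots,f^N$ vanish on the levels $1,\dots,k$. Then $T_j$ fixes $f^{k+1},\dots,f^N$, and
\[
\Delta[T_j\bm f](\bm x)=\1_{x_k\geq s}\,\Delta[\bm f](\bm x),\qquad\bm x\in\mathsf W.
\]
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:T}. Both matrices are therefore block triangular with the same lower right block, and it remains to compare their upper left $k\times k$ blocks. Level $k$ of $T_jf$ is $\1_{x\geq s}f_k(x)$. If $x_k<s$, row $k$ vanishes. If $x_k\geq s$, then $x_i-k+i\geq s$ for $i\le k$, and the first $k$ rows are unchanged by Proposition~\ref{prop:arrays}(ii).
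\end{proof}

\begin{proposition}\label{prop:finite}
Let $\bm v$ be a unit basis of $\cV^{(L)}$. The probability in~\eqref{eq:main} is the coefficient of $\prod_\ell\zeta_\ell^{2(N-n_\ell)+1}$ in the polynomial $\Delta[T_1\cdots T_L\bm v](\bm y)$.
\end{proposition}

\begin{proof}
Let $G_j(\bm x)$ be the coefficient of $\prod_\ell\zeta_\ell^{2(N-n_\ell)+1}$ in $\Delta[T_{j+1}\cdots T_L\bm v](\bm x)$, where the product runs over the marks among the moves $j+1,\dots,L$. Then $G_L\equiv1$.

The observations act on $\bm v$ in the order $k_1,\dots,k_m$. When the $i$-th acts, the components with index greater than $k_i$ are still those of $\bm v$, by induction. So Proposition~\ref{prop:obs} applies and gives $G_{j-1}=\1_{x_{k_i}\geq s_i}G_j$. At the $\ell$-th mark, Proposition~\ref{prop:mark} gives $G_{j-1}=\1_{x_{n_\ell}=a_\ell}G_j$. At the time step $r$, Proposition~\ref{prop:step} gives $G_{j-1}(\bm x)=\E[G_j(Y(r))\mid Y(r-1)=\bm x]$. By the Markov property, $G_0(\bm y)$ is the required probability.
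\end{proof}

\section{Random walk hitting times and the Fredholm determinant}\label{sec:hitting}

In~\S\ref{subsec:bvp} we identify $\Pi$ as the solution operator of a boundary value problem. We prove Theorem~\ref{thm:main} in~\S\ref{subsec:proof}. In~\S\ref{subsec:explicit} we give closed forms for the kernel and deduce Corollary~\ref{cor:product}.

\subsection{Boundary value problem}\label{subsec:bvp}

Fix $k$ and $x$. As functions of $(n,x')$, both $Q_{(k,n]}(x,x')$ and $(-1)^{n-k}Q^\dagger_{(k,n]}(x,x')$ satisfy~\eqref{eq:array} on the levels $n>k$, as one sees by taking the difference in the last factor. Both equal $\1_{x'=x}$ for $n=k$. Hence
\begin{equation}\label{eq:Qbar}
\bar Q_{(k,\cdot]}(x,\cdot)\text{ is harmonic},\qquad
\bar Q_{(k,n]}(x,x')=Q_{(k,n]}(x,x')\quad\text{if }k<n,\ x'<x.
\end{equation}

\begin{proposition}\label{prop:bvp}
For $f\in\cF^{(0)}$, the function $\Pi f$ is the unique harmonic array that agrees with $f$ at $(1,y_1),\dots,(N,y_N)$.
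\end{proposition}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:arrays}(i). If $x>\max\{y_1,x'\}$, then $\tau=0$ and the summand in~\eqref{eq:Pi} vanishes by~\eqref{eq:Qbar}. So the sum is finite.

In~\eqref{eq:epi} we may replace $\1_{\tau<n}$ by $\1_{\tau<N}$, because $\bar Q_{(k,n]}=0$ for $k\geq n$. Thus $\bar Q^{\epi}_\cdot(x,\cdot)$ is a finite linear combination of harmonic arrays. Level $0$ of the array $Q_{(0,\cdot]}(x,\cdot)$ is the indicator of $x$. It follows that $\Pi f$ is an array whose level $0$ vanishes.

It remains to prove that $\bar Q_n^{\epi}(x,y_n)=Q_{(0,n]}(x,y_n)$. The right-hand side is the sum of $\prod_{i=1}^n\mu_i(S_{i-1})$ over all paths $x=S_0>\dots>S_n=y_n$. Every such path has $S_{n-1}>y_n$, so $\tau<n$. Cutting the path at time $\tau$ gives~\eqref{eq:epi} with $Q_{(\tau,n]}(S_\tau,y_n)$ in place of $\bar Q_{(\tau,n]}(S_\tau,y_n)$. These agree by~\eqref{eq:Qbar}, since $S_\tau>y_{\tau+1}\geq y_n$.
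\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Put $U:=U_{(0,L]}$ and $T:=T_1\cdots T_L$. Let $\mathsf M$ be the restriction of $U^{-1}\Pi T$ to $\cV^{(L)}$, an endomorphism of this $N$-dimensional space. By Proposition~\ref{prop:bvp},
\begin{equation}\label{eq:detM}
\Delta[T\bm v](\bm y)=\Delta[\Pi T\bm v](\bm y)=\Delta[U\mathsf M\bm v](\bm y)=\det\mathsf M\cdot\Delta[U\bm v](\bm y)=\det\mathsf M .
\end{equation}
The last equality holds because $U\bm v$ is a unit basis, by Proposition~\ref{prop:U}.

Write~\eqref{eq:T} as $T_j=U_j-E_j\Phi_j$. Here $\Phi_j\colon\cF^{(j)}\to\C^{H_j}$ restricts $U_jf-\theta_jf$ to $H_j$, and $E_j\colon\C^{H_j}\to\cF^{(j-1)}$ sends the $u$-th basis vector to $e_{j,u}$. Define the block row $\mathsf A$, the block column $\mathsf B$ and the block matrix $\mathsf N$ by
\[
\mathsf A_j:=U_{(0,j-1]}E_j,\qquad \mathsf B_i:=\Phi_iU_{(i,L]},\qquad \mathsf N_{i,j}:=\1_{i<j}\,\Phi_iU_{(i,j-1]}E_j .
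\]
The matrix $\mathsf N$ is nilpotent. Expanding the product $T$ according to the number $h$ of factors $-E_j\Phi_j$, we get
\[
T=U+\sum_{h\geq1}(-1)^h\mathsf A\,\mathsf N^{h-1}\mathsf B=U-\mathsf A(I+\mathsf N)^{-1}\mathsf B .
\]
Since $\Pi$ is the identity on $\cV^{(0)}$, we have $\mathsf M=I-U^{-1}\Pi\mathsf A(I+\mathsf N)^{-1}\mathsf B$ on $\cV^{(L)}$. The identity $\det(I-XY)=\det(I-YX)$ for finite matrices and $\det(I+\mathsf N)=1$ now give
\[
\det\mathsf M=\det\big(I-\mathsf BU^{-1}\Pi\mathsf A(I+\mathsf N)^{-1}\big)_{\ell^2(\mathcal H)}
=\det\big(I+\mathsf N-\mathsf BU^{-1}\Pi\mathsf A\big)_{\ell^2(\mathcal H)}.
\]
On $\cV^{(0)}$ we have $U_{(i,L]}U^{-1}=U_{(0,i]}^{-1}$. Therefore $-\mathsf N+\mathsf BU^{-1}\Pi\mathsf A$ is the kernel~\eqref{eq:K}, and
\begin{equation}\label{eq:same}
\det(I-K)_{\ell^2(\mathcal H)}=\Delta[T\bm v](\bm y)
\end{equation}
by~\eqref{eq:detM}. Proposition~\ref{prop:finite} and Cauchy's formula yield~\eqref{eq:main}. The last assertion of the theorem holds because a particle advances by $0$ or $1$ at each step. \qed

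\subsection{Explicit form of the kernel}\label{subsec:explicit}

Let move $j$ be a mark $(r,n)$, and form the $Q$-operators with $\mu=\mu^{(j-1)}$. The harmonic array
\[
\hat v^i:=\bar Q_{(i-1,\cdot]}(\hat a_i,\cdot)/\mu_i(\hat a_i)
\]
equals $\1_{k=i}$ at $(k,\hat a_k)$. Indeed, $Q_{(i-1,k]}(x,x')$ is supported on $x'\le x-k+i-1$, and $Q^\dagger_{(i-1,k]}(x,x')$ on $x'\geq x$. In particular, $e_{j,(i,\hat a_i)}=\hat v^i$ for $i>n$. The same support properties show that
\[
(U_jf)_k(x')=\sum_{x\geq b}f_0(x)\big(Q_{(0,k]}-\1_{x\geq a+n}\bar Q_{(0,k]}\big)(x,x')+\sum_{i=1}^kf_i(\hat a_i)\,\hat v^i_k(x').
\]
The inverse of $U_j$ is given by the same formula with the weights $\mu^{(j)}$. For the time step $r$ and harmonic $g$, the array $f=U_j^{-1}g$ is given by $f_0=0$ and
\[
f_k(x)=g_k(x)+\pi_{r,k}(x)\,\mu_k^{r,+}(x+1)\,f_{k-1}(x+1).
\]

Assume now that the rates are site-independent. All weights are then exponential functions. So we can write $\mu^{(j)}_k=w_k/w_{k-1}$, where $w_k(x)$ is a positive multiple of $q_k^{-x}$ and $w_0=w_1$. The $w_k$ and $q_k$ depend on $j$. At a mark we keep $w_0$ unchanged. At the time step $r$ the $q_k$ do not change, we have $\omega_{r,k}=p_rq_k$ for some $p_r>0$, and by~\eqref{eq:weights} we may take $w_k^{(j)}=(1+p_rq_k)w_k^{(j-1)}$. Define
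\[
\psi^{(j)}_z(k,x):=\frac{w_k(x)\,z^{x+k}}{\prod_{i=1}^k(q_i-z)},
\]
and let $\Gamma_\infty$ be a large circle around $0$.

\begin{proposition}\label{prop:contour}
The function $\psi_z=\psi^{(j)}_z$ is a $\mu^{(j)}$-array. The array
\begin{equation}\label{eq:contour}
\oint_\Gamma\frac{\dd z}{2\pi\ii z}\,\frac{\psi_z}{\psi_z(k,x)}
\end{equation}
has level $k$ equal to the indicator of $x$ if $\Gamma\in\{\Gamma_0,\Gamma_\infty\}$. It vanishes far to the right if $\Gamma=\Gamma_0$, vanishes to the left of $x$ if $\Gamma=\Gamma_\infty$, and equals $-\bar Q_{(k,\cdot]}(x,\cdot)$ if $\Gamma=\Gamma_{\bm q}$. Moreover,
\begin{equation}\label{eq:Upsi}
U_j\psi_z^{(j)}=
\begin{cases}
(1+p_rz)\,\psi_z^{(j-1)}&\text{at the time step }r,\\[1mm]
\psi_z^{(j-1)}+\sum_{i=n}^N\big(\psi_z^{(j)}-\psi_z^{(j-1)}\big)(i,\hat a_i)\,\hat v^i&\text{at a mark }(r,n).
\end{cases}
\end{equation}
\end{proposition}

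\begin{proof}
We have $\psi_z(k,x-1)-\psi_z(k,x)=(q_k/z-1)\psi_z(k,x)=\mu_k(x)\psi_z(k-1,x)$. On level $k$, the ratio in~\eqref{eq:contour} is $(z/q_k)^{x'-x}$, which gives the indicator. On any level, the integrand is regular at $0$ for large $x'$ and is $O(z^{x'-x-1})$ at infinity. This gives the two vanishing properties. On the levels $n\geq k$, the two arrays are therefore $Q_{(k,n]}(x,\cdot)$ and $(-1)^{n-k}Q^\dagger_{(k,n]}(x,\cdot)$. Subtracting them gives the claim for $\Gamma_{\bm q}$.

The first line of~\eqref{eq:Upsi} follows by inserting $\pi_{r,k}=p_rq_k/(1+p_rq_k)$ in the definition of $U_j$. In the second line, both sides are $\mu^{(j-1)}$-arrays with the same level $0$ and the same values at the sites $(i,\hat a_i)$.
\end{proof}

In particular, every $e_{j,u}$ is a multiple of an integral~\eqref{eq:contour}. The contour is $\Gamma_\infty$ at the corner of a hook, $\Gamma_{\bm q}$ on its diagonal arm, and $\Gamma_0$ in all other cases.

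\begin{proof}[Proof of Corollary~\ref{cor:product}]
Apply Theorem~\ref{thm:main} with no marks, and write $w^{(0)},w^{(t)}$ for the initial and final functions $w$. Take $u=(n,x')\in H_i$ and $u'=(k,x)\in H_j$. Then $i<j$ if and only if $k<n$. In that case, since $Q_i(x,x')=\mathcal Q_i(x,x')\,w_i(x')/w_{i-1}(x)$,
\[
e_{j,u'}(u)=\frac{w^{(t)}_n(x')}{w^{(t)}_k(x)}\,\mathcal Q_{(k,n]}(x,x').
\]

Next, let $f:=U_{(0,t]}e_{j,u'}$. By Proposition~\ref{prop:contour}, $f$ vanishes far to the right and
\[
f_0(\xi)=\frac{w_0^{(0)}(\xi)}{w_k^{(t)}(x)}\,\cS_k(x,\xi).
\]
Hence $f=\sum_{\xi\geq b}f_0(\xi)Q_{(0,\cdot]}(\xi,\cdot)$ and $\Pi f=\sum_{\xi\geq b}f_0(\xi)\bar Q^{\epi}_\cdot(\xi,\cdot)$. The last sum may be extended to all $\xi\in\Z$, because $\tau<N$ implies $S_0\geq y_{\tau+1}+\tau+1\geq b$. Along any path,
\[
w^{(0)}_0(S_0)\prod_{i=1}^\tau\mu_i(S_{i-1})=w^{(0)}_\tau(S_\tau)\prod_{i=1}^\tau q_i^{S_i-S_{i-1}}.
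\]
Since $R$ has no zeros inside $\Gamma_{\bm q}$, dividing the integrand of~\eqref{eq:contour} by $R(z)$ still gives a harmonic array. So~\eqref{eq:Upsi} yields, for $\tau<n$,
\[
\big[U_{(0,t]}^{-1}\bar Q_{(\tau,\cdot]}(S_\tau,\cdot)\big](n,x')=\frac{w_n^{(t)}(x')}{w_\tau^{(0)}(S_\tau)}\,\bar\cS_{(\tau,n]}(S_\tau,x'),
\]
and the left-hand side vanishes for $\tau\geq n$. Combining these identities, we obtain
\[
K(i,u;j,u')=\frac{w^{(t)}_n(x')}{w^{(t)}_k(x)}\,\mathcal K(k,x;n,x').
\]
Transposition and diagonal conjugation preserve the determinant, and $b\le y_N+N$ was arbitrary.
\end{proof}

\begin{example}[One defect]
Let the odds be $pc$ on the quadrant $\{r>r_1,\ k\geq n\}$ and $p$ elsewhere, with $1\le r_1<t$ and $2\le n\le N$. We write out the one-point law with a determinant of size $N$. Put $q_k:=1$ for $k<n$ and $q_k:=c$ for $k\geq n$, and define
\begin{align*}
A_i(x)&:=\oint_{\Gamma_\infty}\frac{\dd z}{2\pi\ii z}\,z^{y_i+i-x-n}(1-z)^{n-i}\Big(\frac{1+pz}{1+p}\Big)^{r_1},\\
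f^j_k(x)&:=\frac{q_j^{s+N-j}}{q_k^x}\oint_{\Gamma_\infty}\frac{\dd z}{2\pi\ii}\,\frac{z^{x+k-s-N}}{z-q_j}\,
\frac{\prod_{i=1}^j(q_i-z)}{\prod_{i=1}^k(q_i-z)}\Big(\frac{1+pz}{1+pq_j}\Big)^{t-r_1},\\
h^j_{a,\zeta}(x)&:=\1_{x<a}\,\zeta^2f^j_n(x)+\1_{x=a}\,\zeta f^j_n(a)+\1_{x>a}\Big(f^j_n(a)-\sum_{x'=a+1}^xf^j_{n-1}(x')\Big).
\end{align*}
Then
\[
\P(Y_N(t)\geq s)=\sum_{a=y_n}^{y_n+r_1}\oint\frac{\dd\zeta}{2\pi\ii\,\zeta^{2(N-n)+2}}\,
\det\Big(\sum_{x\in\Z}A_i(x)\,h^j_{a,\zeta}(x)\Big)_{i,j=1}^N .
\]
To see this, take $b$ very negative. At time $t$, let the $j$-th array have level $j$ equal to $\1_{x\geq s+N-j}$ and vanish to the left of $s+N-j$. The resulting matrix has a zero last row if $x_N<s$ and is unitriangular otherwise, so $\Delta=\1_{x_N\geq s}$. By~\eqref{eq:Upsi}, the steps after $r_1$ turn these arrays into the $f^j$. The weights before the mark can be taken to be $1$, and then $h^j_{a,\zeta}$ is level $n$ of the image of $f^j$ under~\eqref{eq:T}. This image vanishes far to the left. By Proposition~\ref{prop:contour}, summing against $A_i$ applies the first $r_1$ steps to it and evaluates at $(i,y_i)$. The formula now follows from Propositions~\ref{prop:step} and~\ref{prop:mark}.
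\end{example}

\section{Complexity of the distribution function}\label{sec:opt}

This section is devoted to Theorem~\ref{thm:opt}. In~\S\ref{subsec:signed} we introduce two families of signed transition kernels. In~\S\ref{subsec:csp} we use them to count solutions of constraint problems with few defects. We conclude in~\S\ref{subsec:optproof}.

The rates are now site-independent. We use the weakly decreasing coordinates $\lambda_k:=Y_k+k$, in which
\begin{equation}\label{eq:lambda}
\lambda_k(r)=\min\{\lambda_{k-1}(r),\,\lambda_k(r-1)+W_{r,k}\}.
\end{equation}
The step initial configuration $y_k=-k$ is $\lambda(0)=0$.

\subsection{Signed transition kernels}\label{subsec:signed}

Let $\gamma$ be a polynomial. The kernel $\mathsf J_k[\gamma]$ replaces $\lambda_k$ by $\min\{\lambda_{k-1},\lambda_k+h\}$ with weight $[z^h]\gamma$, and leaves the other coordinates unchanged. The kernel $\mathsf D[\gamma]$ is
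\begin{equation}\label{eq:D}
\mathsf D[\gamma](\lambda,\lambda'):=\det\Big([z^{\lambda'_j-\lambda_i}]\,\gamma(z)(1-z)^{j-i}\Big)_{i,j=1}^N,
\end{equation}
with expansions taken at $z=\infty$. In the coefficients of $\gamma$, the first kernel is linear and the second is homogeneous of degree $N$. The second half of the next proposition is a known formula of Sch\"utz type (see~\cite{DW08,BLSZ23}); we derive it to fix the conventions.

\begin{proposition}\label{prop:signed}
Let $\gamma(z)$ be a positive multiple of $\prod_{r=1}^M(1+p_rz)$, with $p_r>0$. Then $\mathsf J_k[\gamma]/\gamma(1)$ is the $M$-step transition kernel when particle $k$ has odds $p_r$ and all others have odds $0$. Moreover, $\mathsf D[\gamma]/\gamma(1)^N$ is the $M$-step transition kernel when all particles have odds $p_r$.
\end{proposition}

\begin{proof}
The first claim is immediate from~\eqref{eq:lambda}. For the second, all weights can be taken to be $1$. Fix $\bm x'$, and let $f^j$ be the array that vanishes to the left of $x'_j$ and whose level $j$ is the indicator of $x'_j$.

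We claim that $\Delta[\bm f](\bm x)=\1_{\bm x=\bm x'}$. If $x_N<x_N'$, the last row vanishes. If $x_N>x_N'$, the last column vanishes by Proposition~\ref{prop:arrays}(ii). If $x_N=x_N'$, the last row is $(0,\dots,0,1)$, and we conclude by induction on $N$. Propositions~\ref{prop:step} and~\ref{prop:contour}, with $q_k=1$, now give~\eqref{eq:D}.
\end{proof}

The polynomials in Proposition~\ref{prop:signed} contain an open subset of the real polynomials of degree at most $M$. Hence $\mathsf D[\gamma](\lambda,\cdot)$ is supported on $\{0\le\lambda'_k-\lambda_k\le M\text{ for all }k\}$ for every $\gamma$ of degree at most $M$. All compositions below are therefore finite sums.

\subsection{Encoding constraint problems}\label{subsec:csp}

A \emph{constraint problem} consists of a bipartite graph with $\kappa$ edges and no isolated vertices, an alphabet $\{1,\dots,\nu\}$, and a set of allowed pairs of letters for each edge. A \emph{solution} assigns a letter $u_v$ to each vertex $v$ so that every edge carries an allowed pair. We use two known results.
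\begin{itemize}
\item Counting solutions is \#P-hard. Indeed, counting the satisfying assignments of a monotone 2-CNF formula is \#P-hard~\cite{Val79}. The graph is made bipartite by subdividing each edge and imposing equality on one half.
\item Under ETH, the existence of a solution cannot be decided in time $F(\kappa)\,\nu^{o(\kappa/\log\kappa)}$ for any computable $F$. This is due to Marx~\cite{Mar10}; see~\cite[Theorem~1.4]{KMPS23} for this formulation.
\end{itemize}
In the next proposition, ``polynomial'' means polynomial in $\kappa$ and $\nu$.

\begin{proposition}\label{prop:reduction}
From a constraint problem one can construct, in polynomial time, an integer $s$ of polynomial size and $O(\kappa)$ matrices of positive rational odds, each with at most $32\kappa$ defects, with the following property. The number of solutions can be computed in polynomial time from the corresponding probabilities $\P(\lambda_N(t)\geq s)$ for $\lambda(0)=0$, given to polynomially many digits.
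\end{proposition}

\begin{proof}
We first count the solutions with signed kernels, and then remove the signs by interpolation, as in~\cite{Val79}.

Take $N:=2\kappa$ particles, one for each half-edge. Number the half-edges in two ways. In the first numbering, $i=1,\dots,N$, those at a common vertex are consecutive. In the second, $j=\sigma(i)$, the two halves of the $e$-th edge are $2e-1$ and $2e$. Put
\[
B:=2N,\qquad C:=B\nu^2,\qquad\alpha_i:=4C(N+1-i),\qquad\beta_j:=4CN(N+2-j).
\]
The $N^2$ numbers $\beta_j-\alpha_i$ are distinct positive multiples of $4C$. Encode the letter $u$ at the vertex $v$ by $c_v(u):=Bu$ on one side of the graph and by $c_v(u):=B\nu u$ on the other. Codes are multiples of $B$ in $[B,C]$. For adjacent $v$ and $v'$, the difference $c_v(u)-c_{v'}(u')$ determines $(u,u')$. Starting from $\lambda=0$, we apply four groups of kernels.

\smallskip\noindent
\textbf{Stage 1: choosing the letters.} Treat the vertices in the order of the first numbering. If $v$ has the half-edges $i_0,\dots,i_1$, apply $\mathsf J_{i_0}[\sum_uz^{c_v(u)}]$. Next apply $\mathsf J_i[z^C]$ for $i=i_0+1,\dots,i_1$, which brings these coordinates to the value of $\lambda_{i_0}$. Then apply $\mathsf J_i[z^{\alpha_i}]$ for $i=i_0,\dots,i_1$. Since the $\alpha_i$ are at least $4C$ and are $4C$ apart, only the jumps $\mathsf J_i[z^C]$ can be blocked. Each assignment of letters thus produces, with weight one, the configuration
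\[
\lambda_i=\alpha_i+\xi_i,
\]
where $\xi_i$ is the code of the letter at the vertex of half-edge $i$.

\smallskip\noindent
\textbf{Stage 2: permuting the codes.} Apply $\mathsf D\big[(1-z)^N\sum_iz^{\beta_{\sigma(i)}-\alpha_i}\big]$.

\smallskip\noindent
\textbf{Stage 3: testing the edges.} Let $v$ and $v'$ be the vertices of the half-edges $2e-1$ and $2e$ in the second numbering. Let $A_e$ be the set of differences $c_v(u)-c_{v'}(u')$ over allowed pairs. For each $e$, apply
\[
\mathsf J_{2e}\Big[z^{4CN}(1-z^B)\sum_{h\in A_e}z^h\Big].
\]
The attempted jumps are $4CN+h$ with $h\in B\Z\cap[-C,C]$. For $\delta\in B\Z$, those with $h\le\delta$ have total weight $\1_{\delta\in A_e}$.

\smallskip\noindent
\textbf{Stage 4: reading the result.} Put
\[
Z_{2e}:=\beta_{2e-1}+(B\Z\cap[-C,C]),\qquad Z_{2e-1}:=Z_{2e}+1,\qquad s:=\beta_1+2C.
\]
For $j=1,\dots,N$, apply $\mathsf J_j\big[(z-1)\sum_{w\in Z_j}z^{s-1-w}\big]$. Let $\mathcal Z$ be the total weight of the event $\lambda_N\geq s$ at the end.

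\smallskip
We compute $\mathcal Z$, starting from the last stage. Let $\lambda$ be the configuration before Stage~4 and let $h_j$ be the jumps attempted in it. The final value of $\lambda_N$ is $\min_j(\lambda_j+h_j)$. So the event has weight
\[
\prod_{j=1}^N\sum_{w\in Z_j}\big(\1_{\lambda_j\geq w}-\1_{\lambda_j\geq w+1}\big)=\prod_{j=1}^N\1_{\lambda_j\in Z_j}.
\]
As $Z_{2e}$ and $Z_{2e-1}$ are disjoint, a history with a blocked jump in Stage~3 does not contribute. Since $\beta_{2e-1}-\beta_{2e}=4CN$, the configuration after Stage~2 must then be $\lambda'_j=\beta_j+\eta_j$ with $|\eta_j|\le2C$. Moreover, modulo $B$, we must have $\eta_j\equiv1$ for odd $j$ and $\eta_j\equiv0$ for even $j$.

For such $\lambda'$, the entry $(i,j)$ of~\eqref{eq:D} is
\[
\sum_{i'=1}^N\big[z^{\eta_j-\xi_i+(\beta_j-\alpha_i)-(\beta_{\sigma(i')}-\alpha_{i'})}\big](1-z)^{N+j-i}.
\]
Here $|\eta_j-\xi_i|\le3C$ and $1\le N+j-i<B\le C$. A term can thus be nonzero only if $i'=i$, $j=\sigma(i)$ and $0\le\eta_j-\xi_i<B$. By the congruences, this forces $\eta_j=\xi_i$ for even $j$, with entry $1$. For odd $j$ it forces $\eta_j=\xi_i+1$, with entry $-(N+j-i)$. So exactly one $\lambda'$ remains for each assignment, and its weight is the nonzero constant
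\[
\mathcal Z_0:=\operatorname{sgn}(\sigma)\prod_{j\text{ odd}}\big(\sigma^{-1}(j)-j-N\big).
\]

Let $\xi$ and $\xi'$ be the codes now carried by particles $2e-1$ and $2e$. In Stage~3, the jump of particle $2e$ is unblocked exactly when $h\le\xi-\xi'$, and it then ends in $Z_{2e}$. Particle $2e-1$ already lies in $Z_{2e-1}$. The edge therefore contributes $\1_{\xi-\xi'\in A_e}$, and
\[
\mathcal Z=\mathcal Z_0\cdot\#\{\text{solutions}\}.
\]

We have used at most $4N$ kernels. Their polynomials have degrees less than some polynomially bounded $M$, and integer coefficients of size at most $N2^N$. Put $\Omega(z):=\prod_{i=1}^M(z+i)$. Replace each of these polynomials $\gamma$ by $\Omega+\varepsilon\gamma$, with the same $\varepsilon$ throughout. The total weight becomes a polynomial $\mathcal Z(\varepsilon)$ of degree at most $g$, where $g\le5N$ is $N$ plus the number of $\mathsf J$-kernels. By homogeneity, its coefficient of $\varepsilon^g$ is $\mathcal Z$.

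At the points $-\frac12,-\frac32,\dots,-M-\frac12$, the values of $\Omega$ alternate in sign and have modulus at least $\frac14$. So there is a rational $\varepsilon_0>0$ of polynomial length such that, for $0\le\varepsilon\le\varepsilon_0$, each $\Omega+\varepsilon\gamma$ has a root between any two consecutive such points. Proposition~\ref{prop:signed} then applies. It shows that $\mathcal Z(\varepsilon)$ equals a known rational number of polynomial length times $\P(\lambda_N(t)\geq s)$. The process has $t\le4NM$ steps, grouped into one block of $M$ steps for each kernel, and its odds at time $r$ are $p_r$ or $0$.

The integer $\mathcal Z$ is a linear combination of the values $\mathcal Z(i\varepsilon_0/g)$, $0\le i\le g$, with coefficients of polynomial length. It is therefore enough to know the probabilities to polynomially many digits. Changing all odds by at most $\delta$ changes a probability by at most $Nt\delta$. We may thus replace each $p_r$ by a rational approximation $\tilde p_r>0$, found by bisection, and each zero at time $r$ by $\delta\tilde p_r$, for a small $\delta>0$ of polynomial length.

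Within each block, the resulting odds are of product form. The ratio $\omega_{r,k}/\omega_{r,k-1}$ differs from $1$ for at most two values of $k$. Hence there are at most four defects between consecutive blocks, and at most $16N=32\kappa$ in total.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{subsec:optproof}

(i) We may assume that $s_i\le y_1+t$ for all $i$, as otherwise the probability vanishes. Take $b=y_N+N$ and let the marks be the defects. There are at most $t^d$ vectors $(a_\ell)$. By~\eqref{eq:same}, the determinant has degree at most $2N$ in each $\zeta_\ell$. The required coefficient can thus be interpolated from at most $(2N+1)^d$ integer points.

Each value $\Delta[T_1\cdots T_L\bm v](\bm y)$ involves only sites of $\Lambda$ with $x\le y_1+2t+1$. Indeed, a time step looks one site to the right. For $\xi\geq y_1+t+1$, every other move computes the values on $\{x\le\xi\}$ from those on the same set. An evaluation thus amounts to multiplying $L$ rational matrices, of polynomial size and with entries of polynomial length, and taking a determinant. This takes time $\mathcal N^{O(1)}$.

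\smallskip
(ii) By Proposition~\ref{prop:reduction}, such an algorithm would count the solutions of a constraint problem in time $F'(\kappa)\,\nu^{o(\kappa/\log\kappa)}$, with $F'$ computable. Under ETH this contradicts Marx's theorem.

\smallskip
(iii) By Proposition~\ref{prop:reduction}, it suffices to approximate $\P(\lambda_N(t)\geq s)$, for arbitrary positive rational odds and to polynomially many digits, by a probability of the same kind with odds of rank two. Iterating~\eqref{eq:lambda} from $\lambda(0)=0$ gives
\[
\lambda_N(t)=\min_{1\le k_1\le\dots\le k_t\le N}\sum_{r=1}^tW_{r,k_r}.
\]
Write $(r,k)\prec(r',k')$ if $r<r'$ and $k\le k'$. Then $t-\lambda_N(t)$ is the largest size of a $\prec$-chain of points at which $W$ vanishes.

The maps $\tilde r(r,k):=Nr-k+1$ and $\tilde k(r,k):=t(k-1)+r$ are bijections onto $\{1,\dots,Nt\}$. We have $(r,k)\prec(r',k')$ if and only if both maps are strictly larger at $(r',k')$ than at $(r,k)$. For a large integer $\varrho$, consider the process $\tilde\lambda$ with $Nt$ particles, $Nt$ steps and odds
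\[
\tilde\omega_{\tilde r(r,k),\,j}:=\frac{\omega_{r,k}}2\Big(\varrho^{\,j-\tilde k(r,k)}+\varrho^{\,\tilde k(r,k)-j}\Big).
\]
This matrix has rank two, and its entry at $(\tilde r(r,k),\tilde k(r,k))$ is $\omega_{r,k}$. Outside an event of probability at most $2(Nt)^2/(\varrho\min\omega)$, the Bernoulli variables at all other entries equal $1$. In that case the chains of zeros in the two models correspond to each other under the natural coupling, so
\[
Nt-\tilde\lambda_{Nt}(Nt)=t-\lambda_N(t).
\]
Taking $\varrho$ with polynomially many digits gives the required precision. \qed

\end{document}
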